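# Optimal Information Encoding in Chemical Reaction Networks Without Halting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A discrete chemical reaction network stably computes an integer $x$ if, whatever reactions have occurred so far, it can still settle on exactly $x$ copies of an output species. Luchsinger, Doty, and Soloveichik showed that when the network must also announce that it has finished, the optimal number of reactions is $\Theta(\widetilde{\mathrm{K}}\mathrm{s}(x))$, where $\widetilde{\mathrm{K}}\mathrm{s}$ is a space-aware Kolmogorov complexity. They asked whether fewer reactions suffice without the announcement, and whether recognizing $x$ molecules is easier than generating them. We answer both questions negatively. Stably generating $x$ and stably deciding the threshold $x$ each take $\Theta(\widetilde{\mathrm{K}}\mathrm{s}(x))$ reactions, even when molecular counts may grow without bound. The proof shows that a network with $d$ species that is always able to stabilize can do so within $2^{2^{O(d)}}$ reaction events. It also follows that population protocols with a bounded number of leaders need $\Omega(\log\log x)$ states to decide the threshold $x$. This improves Leroux's $\Omega((\log\log x)^{1/2-\epsilon})$ bound and is tight for infinitely many $x$.

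## 1 Introduction

Every reaction in an engineered molecular system has to be designed, synthesized, and kept from interfering with the others. It is therefore useful to know how few reactions a task requires, and whether a weaker specification would allow a smaller system.

We study this question for discrete chemical reaction networks (CRNs), whose states are vectors of molecular counts. With reaction rates set aside, CRNs are Petri nets. Population protocols [1] are the special case in which each reaction has two reactants and two products.

The usual notion of error-free computation in these models is *stable computation*, which requires that a correct and permanent output always remain reachable. For instance, from one copy of $L$, the reactions $L\to 2A+B$, $A\to 3Y$, and $B+Y\to\emptyset$ stably produce five copies of $Y$. The count may pass through six, and no molecule signals that the final value has arrived. A *halting* CRN must provide such a signal.

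Two lines of earlier work concern the size of these systems. The first is about generating a count. Luchsinger, Doty, and Soloveichik [16] proved that the smallest halting CRN producing $x$ molecules has $\Theta(\widetilde{\mathrm{K}}\mathrm{s}(x))$ reactions, where $\widetilde{\mathrm{K}}\mathrm{s}$ charges a program for both its length and its memory. Their lower bound depends on halting. Producing the signal is a coverability problem, and coverability has short witnesses [18, 11]. Stabilizing can instead require that certain molecules be *absent*. That is a reachability problem, and reachability in general is Ackermann-hard [6, 13]. The stable case was left open.

The second line is about deciding whether an input count is at least $x$. Population protocols can do this with $O(\log\log x)$ states for infinitely many $x$, with leaders [3] and even without them [4]. Czerner, Esparza, and Leroux [5] gave lower bounds for leaderless protocols, and Bankhamer et al. [2] recently gave stronger ones for the more demanding model of weak fairness. For stable computation with leaders, the best lower bound we know of is due to Leroux [14]. He showed that $d$ states and a bounded number of leaders force $x\le 2^{2^{O(d^2\log d)}}$, so that $\Omega((\log\log x)^{1/2-\epsilon})$ states are needed.

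This paper gives tight bounds for both problems. We show that halting generation, stable generation, and stable threshold decision all have reaction complexity $\Theta(\widetilde{\mathrm{K}}\mathrm{s}(x))$ (Theorem 16). We also improve Leroux's bound to $x\le 2^{2^{O(d)}}$ (Theorem 13). The upper bound on reactions comes from the construction of [16], and our contribution is the lower bounds.

Both results follow from one statement about Petri nets (Theorem 12). If a set of configurations is specified by small counts and remains reachable whatever happens, then it can be reached in $2^{2^{O(d)}}$ steps. Such a set is called a *home space*. Deciding whether a semilinear set is a home space is Ackermann-complete [9], but we only use the property and never have to test it.

## 2 Preliminaries

Inequalities and minima of vectors are taken coordinatewise. We write $\|\mathbf v\|$ for the maximum norm, $\|\mathbf v\|_1$ for the sum of absolute values, and $\mathbf v|_K$ for the restriction to a set $K$ of coordinates. The sum of a finite multiset $A$ of vectors is $\Sigma A$.

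### 2.1 Chemical Reaction Networks

A CRN consists of a set $\mathcal S$ of $d\ge1$ species and finitely many reactions $\mathbf r\to\mathbf p$ with $\mathbf r,\mathbf p\in\mathbb N^{\mathcal S}$. A *configuration* is a vector $\mathbf c\in\mathbb N^{\mathcal S}$. The reaction applies when $\mathbf c\ge\mathbf r$, and it yields $\mathbf c-\mathbf r+\mathbf p$.

An *execution* from $\mathbf c$ is a finite sequence $\pi$ of reactions that can be applied in order. Its length is $|\pi|$, and its *effect* $\Delta(\pi)\in\mathbb Z^{\mathcal S}$ is the sum of its vectors $\mathbf p-\mathbf r$. An execution from $\mathbf c$ is also an execution from every $\mathbf c'\ge\mathbf c$.

**Throughout, $n$ is an integer that is at least $\max(d,4)$ and at least every stoichiometric coefficient.** All constants hidden in $O(\cdot)$ are independent of the CRN.

Fix distinct leader and output species $L$ and $Y$. A configuration is *output-stable* if no execution from it changes the count of $Y$. The CRN *stably computes* $x$ if every configuration reachable from $\{1L\}$ can reach an output-stable configuration with $x$ copies of $Y$. It *haltingly computes* $x$ if, in addition, it produces a designated persistent species that appears only once the output is stable.

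For decision problems, fix an input species $X$, a leader configuration $\mathbf l$, and disjoint sets of *yes-voter* and *no-voter* species. A configuration *says yes* if it contains a yes-voter and no no-voter. Saying no is defined symmetrically. *Input $k$* is the configuration $\mathbf l+\{kX\}$. As in [5], we only require correctness for $k\ge2$, which makes our lower bounds stronger.

The CRN *stably decides the threshold $x$* if every configuration reachable from input $k$ can reach a configuration from which all reachable configurations give the correct answer to "is $k\ge x$?".

We never assume that the set of reachable configurations is finite.

### 2.2 Kolmogorov Complexity

Fix a space-efficient universal Turing machine $\mathcal U$. The measure introduced in [16] is

$$\widetilde{\mathrm{K}}\mathrm{s}(x)=\min\left\{\frac{|p|}{\log|p|}+\log\mathtt{space}(\mathcal U(p))\;:\;\mathcal U(p)=x\right\}.$$

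When counting reactions, we allow at most three reactants and three products per reaction, and a single leader molecule. Let $\mathrm K_{\rm halt}(x)$, $\mathrm K_{\rm stable}(x)$, and $\mathrm K_{\rm thr}(x)$ be the least numbers of reactions needed to haltingly compute $x$, to stably compute $x$, and to stably decide the threshold $x$, respectively. By definition, $\mathrm K_{\rm stable}(x)\le \mathrm K_{\rm halt}(x)$.

**Theorem 1** (Luchsinger, Doty, and Soloveichik [16]). $\mathrm K_{\rm halt}(x)=\Theta(\widetilde{\mathrm{K}}\mathrm{s}(x))$.

We use only the upper bound in this theorem.

### 2.3 Overview

To recover $x$ from a CRN in little space, we search for a short execution that stabilizes. Most of the paper proves that one exists. Section 3 collects known tools for shortening executions and sums of vectors.

Section 4 drives an arbitrary CRN to a configuration in which some species circulate through finitely many states and all the others can be pumped (Theorem 11). Leroux [14, Theorem 6.1] proved this with the bound $n^{2^{O(d^2\log d)}}$. His proof takes up to $d$ rounds, each of which raises the current counts to a power exponential in $d$. We keep his plan of enlarging a set of finite-state species. The new ingredient is Lemma 9, which raises counts to a requested level in a number of steps *linear* in that level. It brings the bound down to $n^{2^{O(d)}}$.

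Section 5 continues from that configuration to the target set (Theorem 12). Section 6 derives the lower bounds and the main theorem, and Section 7 lists open questions.

## 3 Shortening Executions and Sums

### 3.1 Ignoring abundant species

For $K\subseteq\mathcal S$, a *$K$-configuration* is a vector in $\mathbb N^K$. A *$K$-execution* is a sequence of reactions that can be applied when all species outside $K$ are ignored. Its effect is still recorded on all of $\mathcal S$.

**Observation 2** (Lifting). *Let $K'\subseteq K$, let $\mathbf c$ be a $K$-configuration, and let $\pi$ be a $K'$-execution from $\mathbf c|_{K'}$. If $\mathbf c$ has at least $n|\pi|$ copies of each species in $K\setminus K'$, then $\pi$ is a $K$-execution from $\mathbf c$.*

Let $G_K(\mathbf c)$ be the directed graph whose vertices are the $K$-configurations reachable from $\mathbf c|_K$ by $K$-executions. Each vertex has one outgoing edge for each applicable reaction. We identify walks with the reaction sequences that label them.

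We call $K$ *recurrent at* $\mathbf c$ if $G_K(\mathbf c)$ is finite and strongly connected. In that case the graph is the same at every configuration reachable from $\mathbf c$. If $G_K(\mathbf c)$ has $z<\infty$ vertices, then a walk of fewer than $z$ steps leads into a bottom strongly connected component, where $K$ is recurrent.

The following device is due to Künnemann et al. [11]. Given thresholds $M_1,\dots,M_j$, a vector in $\mathbb N^j$ is *thin* if, for each $i$, its $i$th smallest entry is less than $M_i$. There are at most $j!\prod_i M_i$ thin vectors. If a vector is not thin, then for some $i$ all its entries outside a set of $i-1$ coordinates are at least $M_i$.

We need their coverability bound with an explicit control graph, so we include its proof.

**Lemma 3** (after [11]). *Let $\lambda\ge\max(d,2)$ be an integer. Let $G$ be a directed graph with at most $\lambda$ vertices, whose edges are labeled by reactions with coefficients at most $\lambda$. Let $|K|=j$ and $\mathbf c,\mathbf t\in\mathbb N^K$, with $\|\mathbf t\|\le\lambda$. Suppose some walk from $u$ to $v$ is a $K$-execution from $\mathbf c$ that ends at or above $\mathbf t$. Then there is such a walk of length at most $\lambda^{10^j}$.*

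*Proof.* We use induction on $j$. For $j=0$, take a simple path.

For $j\ge1$, use the thresholds $M_i=\lambda^{2+10^{i-1}}$. Cut the walk at its first non-thin $K$-configuration, or at its end if there is none. From the part before the cut, delete segments that start and end at the same vertex and $K$-configuration. This leaves at most $\lambda\, j!\prod_iM_i\le\lambda^{1+3j+(10^j-1)/9}$ steps.

If the cut is at a non-thin configuration, then all counts outside some $K'\subset K$ of size $i-1$ are at least $M_i$. By induction, replace the rest of the walk by one of length at most $\lambda^{10^{i-1}}$ that works for $K'$. Since $M_i\ge\lambda\cdot\lambda^{10^{i-1}}+\lambda$, the replacement also works for $K$. The total length is at most $\lambda^{2+3j+(10^j-1)/9}\le\lambda^{10^j}$. ∎

The bound does not depend on $\mathbf c$. As observed in [5, 14], a bound of this kind makes stability depend only on small counts.

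**Definition 4.** A set $D$ of configurations is *$m$-local* if membership of $\mathbf c$ in $D$ depends only on $\min(\mathbf c,m)$.

An $m$-local set is also $m'$-local for every $m'\ge m$.

**Corollary 5.** *Let $U$ be a set of configurations of norm at most $n$. The configurations that cannot reach a configuration at or above a member of $U$ form an $n'$-local set, where $n'=n^{10^d+2}$.*

*Proof.* Suppose $\min(\mathbf c,n')=\min(\mathbf c',n')$ and some execution $\pi$ from $\mathbf c$ ends at or above $\mathbf t\in U$. By Lemma 3 with a one-vertex graph, we may assume $|\pi|\le n^{10^d}$. Wherever $\mathbf c'$ differs from $\mathbf c$, its count is at least $n'\ge n|\pi|+n$. So $\pi$ also works from $\mathbf c'$. ∎

In particular, the output-stable configurations form an $n'$-local set: let $U$ consist of the reactant vectors of the reactions that change $Y$.

### 3.2 Splitting sums of vectors

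**Lemma 6** (Steinitz lemma, in the form of [8]). *Finitely many vectors in $\mathbb R^j$ that have norm at most $\mu$ and sum to zero can be ordered so that every partial sum has norm at most $j\mu$.*

The next lemma is a variant of the bound on Graver bases in [7], and it is proved in the same way.

**Lemma 7** (Splitting). *Let $\mu\ge1$ be an integer, let $A$ be a finite multiset of vectors in $\mathbb Z^j$ of norm at most $\mu$, and put $H=(2j\mu+1)^j$.*

*(a) If $\Sigma A\ge\mathbf 0$, then $A$ can be partitioned into parts of size at most $H$, each with nonnegative sum.*

*(b) If $\Sigma A\ge\mathbf b$ with $\mathbf b\in\mathbb Z^j$, then some $A'\subseteq A$ satisfies $|A'|\le\|\mathbf b\|_1H$ and $\mathbf b\le\Sigma A'\le\Sigma A$.*

*Proof.* In case (a), put $\mathbf b=\mathbf 0$. Add two kinds of vectors to $A$:

- $\|\mathbf b\|_1$ *target* vectors of the form $\pm\mathbf e_i$, with sum $-\mathbf b$;
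- *slack* vectors of the form $-\mathbf e_i$, with sum $\mathbf b-\Sigma A$.

The enlarged multiset sums to zero. A zero-sum multiset of more than $H$ such vectors splits into two nonempty zero-sum multisets, because two of its nonempty prefixes have equal sums in the order of Lemma 6. Hence the enlarged multiset has a partition into zero-sum parts of size at most $H$.

For (a), delete the slack vectors from each part. For (b), take the union of the parts that contain a target vector, and let $A'$ consist of its members from $A$. Then $\Sigma A'=\mathbf b+\mathbf u$, where $-\mathbf u$ is the sum of the slack vectors in the union. Thus $\mathbf 0\le\mathbf u\le\Sigma A-\mathbf b$. ∎

## 4 Reaching a Pumpable Configuration

### 4.1 Cores and forks

Put $\sigma_q=n^{10^q}$ for $0\le q\le d$. These numbers stay fixed, however large the counts become during the construction.

**Definition 8.** A set $Q$ of species is a *core* of $\mathbf c$ if $Q$ is recurrent at $\mathbf c$ and $G_Q(\mathbf c)$ has at most $\sigma_{|Q|}$ vertices. A *signed cycle* of this graph is a vector $\pm\Delta(\theta)$, where $\theta$ is a simple cycle (possibly a self-loop).

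The empty set is a core of every configuration. Whether $Q$ is a core depends only on $\mathbf c|_Q$, and a core remains a core along every execution. Signed cycles vanish on $Q$ and have norm at most $n\sigma_{|Q|}$.

A sum of signed cycles need not be the effect of any execution, since reactions cannot be run backward. We realize it instead as the *difference* between two executions. To subtract a cycle, we let the first execution perform it while the second skips it.

**Lemma 9** (Fork). *Let $Q\subseteq K\subseteq\mathcal S$, and let $\mathbf c$ be a $K$-configuration with core $Q$. Let $\mathbf h$ be a sum of $r$ signed cycles of $G_Q(\mathbf c)$, with $\mathbf h|_K\ge\mathbf 0$. Then at least one of the following holds.*

*(i) Some $K$-execution from $\mathbf c$ of length at most $r\sigma_{|K|}^2$ ends in a $K$-configuration that has a core $Q'$ with $Q\subsetneq Q'\subseteq K$.*

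*(ii) There are $K$-executions $\pi,\pi'$ from $\mathbf c$, each of length at most $r\sigma_{|K|}^2$, with $\Delta(\pi')-\Delta(\pi)=\mathbf h$ on all of $\mathcal S$.*

*Proof.* Write $G=G_Q(\mathbf c)$, $s=\sigma_{|Q|}$, and $j=|K\setminus Q|$. Then $\sigma_{|K|}=s^{10^j}$ and $s\ge n\ge\max(d,4)$.

**Step 1: Combining forks.** Suppose we partition the $r$ signed cycles into nonempty parts whose sums $\mathbf h_1,\mathbf h_2,\dots$ are nonnegative on $K$. We claim it suffices to prove (i) or (ii) for each part, with length bound $\sigma_{|K|}^2$, from every $K$-configuration whose restriction to $Q$ is a vertex of $G$.

To see this, put $\mathbf c_0=\mathbf c$. Obtain $\pi_i,\pi_i'$ for the $i$th part starting from $\mathbf c_{i-1}$, and let $\mathbf c_i$ be the endpoint of $\pi_i$. If (i) occurs for the $i$th part, prefix its execution with $\pi_1\cdots\pi_{i-1}$.

Otherwise, by induction on $i$, the sequence $\pi_1'\cdots\pi_i'$ is a $K$-execution from $\mathbf c$ that ends at

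$$\mathbf c_i+(\mathbf h_1+\dots+\mathbf h_i)|_K\ \ge\ \mathbf c_i,$$

so $\pi'_{i+1}$ can follow it. There are at most $r$ parts, so the two concatenations satisfy (ii).

We now use induction on $j$.

**Step 2: The case $j=0$.** Each signed cycle $\pm\Delta(\theta)$ forms its own part. Both executions walk to a vertex of $\theta$, and then one of them, chosen according to the sign, traverses $\theta$. This takes at most $2s\le s^2$ steps.

**Step 3: The case $j\ge1$.** Apply Lemma 7(a) on the coordinates $K\setminus Q$. It gives parts of size at most $(2jns+1)^j\le s^{4j}$. Fix one part and a starting configuration as in Step 1.

Call a $K$-configuration thin if its restriction to $K\setminus Q$ is thin for the thresholds

$$M_i=s^{\,1+4j+2\cdot10^{i-1}}\qquad(1\le i\le j).$$

The number of thin $K$-configurations whose restriction to $Q$ lies in $G$ is at most

$$s\cdot j!\prod_{i=1}^jM_i\ \le\ s^{\,1+2j+4j^2+2(10^j-1)/9}\ \le\ s^{10^j}=\sigma_{|K|}.$$

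Suppose every $K$-configuration reachable from the starting one is thin. Then fewer than $\sigma_{|K|}$ steps lead to a configuration where $K$ is recurrent with at most $\sigma_{|K|}$ vertices. There $K$ is a core, which gives (i).

Otherwise, a shortest $K$-execution to a non-thin configuration has length at most $\sigma_{|K|}$. At its endpoint there are an index $i\le j$ and a set $K'$ with $Q\subseteq K'\subset K$ and $|K'\setminus Q|=i-1$, such that every count in $K\setminus K'$ is at least $M_i$.

Apply the induction hypothesis at this endpoint to $K'$ and our part, whose sum is nonnegative on $K'$. It gives (i) or (ii) by $K'$-executions of length at most

$$s^{4j}\sigma_{|K'|}^2=s^{\,4j+2\cdot10^{i-1}}\le M_i/n.$$

By Observation 2, these are also $K$-executions. Including the common prefix, their length is at most

$$s^{10^j}+s^{\,4j+2\cdot10^{j-1}}\le 2s^{10^j}\le\sigma_{|K|}^2.\qquad∎$$

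### 4.2 Free and confined species

Let $Q$ be a core of a configuration $\mathbf c$, and let $\Lambda\subseteq\mathbb Z^{\mathcal S}$ be the group generated by the signed cycles of $G_Q(\mathbf c)$. A species is *free* if some nonnegative vector of $\Lambda$ is positive on it, and *confined* otherwise. Every species in $Q$ is confined. Put

$$\sigma=\sigma_d,\qquad B=\sigma^{4d+3}=n^{2^{O(d)}}.$$

**Lemma 10.** *Let $Q$ be a core of $\mathbf c$, and let $P$ be its set of confined species.*

*(a) For every $k\ge1$, some execution from $\mathbf c$ of length at most $kB$ ends either in a configuration with a core strictly containing $Q$, or in a configuration with at least $k$ copies of every free species.*

*(b) If $N\ge\max(\|\mathbf c\|,B)$, then every vertex of $G_P(\mathbf c)$ has norm less than $N^3$.*

*Proof.* Signed cycles have norm at most $\sigma^2$, so Lemma 7 applies to them with $H\le\sigma^{4d}$.

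Add together one witnessing vector for each free species. The result is a sum of signed cycles that is at least the indicator vector of $\mathcal S\setminus P$. By Lemma 7(b), some sum $\mathbf h$ of at most $d\sigma^{4d}$ signed cycles is also at least this indicator vector. Since $\mathbf h$ is nonnegative, it vanishes on $P$.

(a) Apply Lemma 9 to $k\mathbf h$ with $K=\mathcal S$. The length bound is $kd\sigma^{4d+2}\le kB$. Outcome (i) gives a larger core. In outcome (ii), the endpoint of $\pi$ is nonnegative, so the endpoint of $\pi'$ is at least $k\mathbf h$.

(b) Let $\mathbf c'$ be a vertex of $G_P(\mathbf c)$. Since $Q\subseteq P$, a $P$-execution leading to $\mathbf c'$ is also a walk in $G_Q(\mathbf c)$. Decompose that walk into a simple path and simple cycles. This gives

$$\mathbf c'=(\mathbf c+\mathbf e+\Sigma A)|_P,$$

where $\|\mathbf e\|\le\sigma^2\le N$ and $A$ is a multiset of cycle effects.

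Apply Lemma 7(b) on the coordinates $P$, with $\mathbf b=-(\mathbf c+\mathbf e)|_P$. We obtain $A'\subseteq A$ with $|A'|\le 2dN\sigma^{4d}$ such that $\Sigma A-\Sigma A'$ is nonnegative on $P$. Adding a large multiple of $\mathbf h$ to this difference gives a nonnegative vector of $\Lambda$ with the same restriction to $P$. The species of $P$ are confined, so that restriction is zero. Therefore

$$\|\mathbf c'\|=\|(\mathbf c+\mathbf e+\Sigma A')|_P\|\le 2N+2NB<N^3.\qquad∎$$

### 4.3 Our Construction

*Sketch: We raise the free species, use them to bring the confined species to a recurrent state, and then raise the free species again to close a pump. If a larger core appears along the way, we begin a new round. Both the core and the confined set only grow. Raising counts costs the fixed factor $B$, so each round and each newly confined species multiplies the exponent of our bound by only a constant.*

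**Theorem 11.** *Let $\|\mathbf c_0\|\le n$. There are an integer $N$ with $n\le N\le n^{2^{O(d)}}$, a set $P\subseteq\mathcal S$, a configuration $\mathbf a$, and an execution $\omega$ from $\mathbf a$ such that:*

1. *$\mathbf a$ is reachable from $\mathbf c_0$ in at most $N$ steps, and $\|\mathbf a\|\le N$;*
2. *$P$ is recurrent at $\mathbf a$, and $G_P(\mathbf a)$ has at most $N$ vertices;*
3. *$|\omega|\le N$, and $\Delta(\omega)$ is zero on $P$ and positive on every other species.*

*Proof.* A round begins with a configuration $\mathbf c$, a core $Q$ of $\mathbf c$, a subset $P_0$ of its confined species, and an integer $N\ge B$. We maintain the invariant that $N$ bounds the number of steps taken so far, the norm of $\mathbf c$, and the number of vertices of $G_{P_0}(\mathbf c)$. Initially $\mathbf c=\mathbf c_0$, $Q=P_0=\emptyset$, and $N=B$.

Let $P$ be the set of all confined species, and put $k=|P\setminus P_0|$. A vertex of $G_P(\mathbf c)$ restricts to a vertex of $G_{P_0}(\mathbf c)$, and Lemma 10(b) bounds its other $k$ entries. So $G_P(\mathbf c)$ has at most

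$$Z=N^{1+3k}$$

vertices. Note that $Z\ge N\ge B\ge n\ge4$. We perform the following steps, ending the round early if an application of Lemma 10(a) produces a larger core.

**Step 1: Supply the free species.** Use Lemma 10(a) to obtain at least $nZ$ copies of each free species. This takes at most $nZB\le Z^3$ steps.

**Step 2: Make $P$ recurrent.** A $P$-execution of length less than $Z$ leads to a vertex at which $P$ is recurrent. By Observation 2, it is an execution of the full CRN. Call its endpoint $\mathbf a$. Then $\|\mathbf a\|\le Z+n(Z^3+Z)\le Z^5$.

**Step 3: Close a pump.** The core $Q$ has the same graph at $\mathbf a$ as at $\mathbf c$, and hence the same free species. Use Lemma 10(a) from $\mathbf a$ to obtain at least $Z^6$ copies of each of them, in at most $Z^7$ steps. Since $P$ is recurrent, a $P$-execution of length less than $Z$ returns to $\mathbf a|_P$, and it lifts by Observation 2. Every species outside $P$ now has at least $Z^6-nZ>Z^5$ copies. Let $\omega$ be the execution performed in this step.

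A round, finished or not, takes at most $Z^3+Z^7+2Z\le Z^8$ steps. Afterward, $Z^{10}$ bounds both the total number of steps and every count. If the round finishes, statements 1–3 hold with the bound $Z^{10}$.

Suppose instead that the round ends at $\mathbf c'$ with a core $Q'\supsetneq Q$. Each cycle of $G_{Q'}(\mathbf c')$ projects to a closed walk of $G_Q(\mathbf c)$ with the same effect. So $\Lambda$ can only shrink, and the species of $P$ remain confined. Also, $G_P(\mathbf c')$ is a subgraph of $G_P(\mathbf c)$. We may therefore begin the next round with $(\mathbf c',Q',P,Z^{10})$ in place of $(\mathbf c,Q,P_0,N)$.

There are at most $d+1$ rounds, and their values of $k$ sum to at most $d$. Each round replaces $N$ by $N^{10(1+3k)}\le N^{10\cdot4^k}$. The final bound is thus at most $B^{10^{d+1}4^d}=n^{2^{O(d)}}$. ∎

## 5 Short Stabilizing Executions

Theorem 11 holds for every CRN. We now add the assumption that a target set always remains reachable.

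Pumping from both ends of an execution, together with a circulation that uses every edge, goes back to the reachability algorithms of Mayr [17] and Kosaraju [10]. Here the assumption supplies that circulation. Leroux [12] has used the Steinitz lemma to schedule cycles, as we do in Step 4.

*Sketch: The target remains reachable however often we traverse the edges of $G_P(\mathbf a)$. Hence every cycle can be undone, up to a surplus of species that the target does not constrain. A backward covering argument finds a short final approach to the target, starting where all species outside $P$ are abundant. We reach a suitable starting point by pumping and then running cycles in an order that exhausts no species.*

**Theorem 12.** *Let $\|\mathbf c_0\|\le n$, and let $D$ be an $n$-local set that is reachable from every configuration reachable from $\mathbf c_0$. Then $D$ is reachable from $\mathbf c_0$ in $n^{2^{O(d)}}$ steps.*

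*Proof.* Take $N,P,\mathbf a,\omega$ from Theorem 11, and put $G=G_P(\mathbf a)$. A *circuit* is a closed walk in $G$ based at $\mathbf a|_P$. Fix a circuit $\gamma$ of length at most $N^2$ that visits every vertex.

Let $\Gamma$ be the group generated by the effects of the closed walks of $G$. It is generated by the effects of circuits of length at most $3N$. Indeed, the effect of a simple cycle is the difference between the effects of two such circuits: both travel to the cycle and back, and only one traverses it.

**Step 1: Choose a family of targets.** For each $k\ge1$, choose an execution $\tau_k$ from $\mathbf a$ to some $\mathbf o_k\in D$ with two properties:

- it passes through a configuration that equals $\mathbf a$ on $P$ and has at least $k$ copies of every other species;
- it uses every edge of $G$ at least $k$ times.

To obtain $\tau_k$, repeat $\omega$ sufficiently often, run a circuit containing every edge $k$ times, and then use the hypothesis on $D$. We need no bound on $|\tau_k|$.

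By the pigeonhole principle and Dickson's lemma, there is an infinite set $I$ of indices along which $\mathbf o_k|_P$ and $\min(\mathbf o_k,n)$ are constant and $\mathbf o_k$ is nondecreasing. Let $F$ consist of $P$ and the species whose count in these $\mathbf o_k$ is less than $n$. A *surplus* is a nonnegative integer vector that vanishes on $F$.

**Step 2: Undo short circuits.** Choose $k,k'\in I$ with $k'>k$ and $k'\ge|\tau_k|+3N+N^2$. Then $\mathbf g=\mathbf o_{k'}-\mathbf o_k$ is a surplus.

Let $\theta$ be a circuit of length at most $3N$, and put $\mathbf u=\Delta(\theta)+\Delta(\gamma)$. From the edge multiplicities of $\tau_{k'}$, subtract those of $\tau_k$, $\theta$, and $\gamma$. The result is nonnegative by the choice of $k'$. It is balanced at each vertex, since $\tau_k$ and $\tau_{k'}$ have the same endpoints in $G$. So it decomposes into simple cycles, with total effect $\mathbf g-\mathbf u$.

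By Lemma 7(b), some collection of at most $\|\mathbf u\|_1(2dnN+1)^d=N^{O(d)}$ of these cycles has total effect between $-\mathbf u$ and $\mathbf g-\mathbf u$. Insert those cycles into $\gamma$ to form a circuit $\bar\theta$. Then

$$\mathbf 0\le\Delta(\theta)+\Delta(\bar\theta)\le\mathbf g.$$

Let $\ell=N^{O(d)}$ be an integer that is at least $3N$ and at least every $|\bar\theta|$. In an integer combination of the effects of short circuits, we can replace each negative term $-\Delta(\theta)$ by $\Delta(\bar\theta)$. This proves:

> (∗) For each $\mathbf v\in\Gamma$, some multiset of circuits of length at most $\ell$ has total effect equal to $\mathbf v$ plus a surplus.

**Step 3: Find a short final approach.** Put $T=(2d+1)n\ell$ and $m=T^{10^d}$. Now take any $k\in I$ with $k\ge T$, and write $\mathbf o=\mathbf o_k$. A suffix of $\tau_k$ leads to $\mathbf o$ from a configuration that equals $\mathbf a$ on $P$ and is at least $T$ elsewhere.

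Reverse all edges of $G$ and their reactions, and apply Lemma 3 to the reversed suffix, with $K=\mathcal S\setminus P$ and $\lambda=T$. Reversing the resulting walk gives a configuration $\mathbf b$ and an execution $\rho$ from $\mathbf b$ to $\mathbf o$ such that

$$|\rho|\le m,\qquad \mathbf b|_P=\mathbf a|_P,\qquad \mathbf b\ge T\text{ outside }P.$$

Some counts of $\mathbf b$ may be very large, so we cap them. Put $C=T+nm+N$ and $\hat{\mathbf b}=\min(\mathbf b,C)$. The counts of $\mathbf b$ are at most $N$ on $P$ and less than $n+nm$ on $F\setminus P$. Hence $\hat{\mathbf b}=\mathbf b$ on $F$.

**Step 4: Connect the two ends.** Repeat $\omega$ exactly $T$ times to reach $\mathbf a'=\mathbf a+T\Delta(\omega)$, which is at least $T$ outside $P$. The walks $\tau_k$ and $\rho$ have the same endpoints in $G$, and $\omega$ is a circuit. So

$$\mathbf b-\mathbf a'=\Delta(\tau_k)-\Delta(\rho)-T\Delta(\omega)\in\Gamma.$$

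By (∗), some multiset of circuits of length at most $\ell$ has total effect $\mathbf b-\mathbf a'+\mathbf g'$, where $\mathbf g'$ is a surplus. Apply Lemma 7(b) with the lower bound $\hat{\mathbf b}-\mathbf a'$. It selects circuits $\theta_1,\dots,\theta_r$, with

$$r\le d(C+N+TnN)(2dn\ell+1)^d,$$

such that $\mathbf b'=\mathbf a'+\sum_i\Delta(\theta_i)$ satisfies $\hat{\mathbf b}\le\mathbf b'\le\mathbf b+\mathbf g'$. In particular, $\mathbf b'=\mathbf b$ on $F$, and $\mathbf b'\ge T$ outside $P$.

If $r=0$, then $\mathbf a'=\mathbf b'$. Otherwise, apply Lemma 6 to the vectors $\Delta(\theta_i)-(\mathbf b'-\mathbf a')/r$, which have norm at most $2n\ell$ and sum to zero. In the resulting order, every vector $\mathbf a'+\sum_{i\le j}\Delta(\theta_i)$ lies within distance $2dn\ell$ of the segment from $\mathbf a'$ to $\mathbf b'$. Its entries outside $P$ are therefore at least $T-2dn\ell=n\ell$. By Observation 2, the circuits can be executed in this order, and we reach $\mathbf b'$.

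**Step 5: Finish with $\rho$.** Consider a species $S$. If $\mathbf b'(S)\ge\mathbf b(S)$, then there are enough copies of $S$ to run $\rho$. The final count is at least $\mathbf o(S)$, with equality if $S\in F$. If $\mathbf b'(S)<\mathbf b(S)$, then $S\notin F$ and $\mathbf b'(S)\ge C\ge nm+n$. Again there are enough copies, and at least $n$ remain.

So $\rho$ leads from $\mathbf b'$ to a configuration that equals $\mathbf o$ on $F$ and, like $\mathbf o$, is at least $n$ outside $F$. Since $D$ is $n$-local, this configuration lies in $D$. The total number of steps is at most

$$N+TN+r\ell+m=N^{2^{O(d)}}=n^{2^{O(d)}}.\qquad∎$$

The dependence on $d$ is optimal. The halting counters in [16], which descend from Lipton's construction [15], need $2^{2^{\Omega(d)}}$ steps to produce their signal. The hypothesis is also needed. If $D$ is only assumed reachable from $\mathbf c_0$, no primitive recursive bound holds [6, 13].

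## 6 Optimality

### 6.1 Counting predicates

We first bound the threshold in terms of the number of species, with no restriction on the number of reactions. As in [5], we use the fact that input molecules may be thought of as arriving late.

**Theorem 13.** *If a CRN with $d$ species and leader configuration $\mathbf l$, where $\|\mathbf l\|\le n$, stably decides the threshold $x$, then $x\le n^{2^{O(d)}}$. In particular, population protocols with a bounded number of leaders need $\Omega(\log\log x)$ states to decide the threshold $x$.*

*Proof.* Let $D$ be the set of configurations that cannot reach a configuration containing a no-voter. By Corollary 5, $D$ is $n'$-local for $n'=n^{10^d+2}$. Correctness of the CRN gives two facts about an input $k\ge2$:

- **(D1)** If $k\ge x$, then $D$ is reachable from every configuration reachable from input $k$.
- **(D2)** If $k<x$, then $D$ is not reachable from input $k$.

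Keep the set $D$ fixed, add the reaction $\emptyset\to X$, and start from input $2$. Uses of the new reaction can be moved to the front of any execution. So a configuration reached with $j$ such uses is reachable in the original CRN from input $j+2$.

From any reachable configuration, we can add $x$ more copies of $X$ and then reach $D$ by (D1). Theorem 12 therefore applies to the enlarged CRN, with $n'$ in place of $n$. It gives an execution into $D$ of length $(n')^{2^{O(d)}}=n^{2^{O(d)}}$. If this execution uses the new reaction $j$ times, then (D2) gives $x\le j+2\le n^{2^{O(d)}}$.

For a population protocol with a bounded number of leaders, we can take $n=O(d)$, so $x\le2^{2^{O(d)}}$. ∎

The protocols of [3, 4] match this state bound for infinitely many $x$. For reactions, we obtain a bound that is tight for each individual threshold.

**Lemma 14.** *For $x\ge3$, $\widetilde{\mathrm{K}}\mathrm{s}(x)=O(\mathrm K_{\rm thr}(x))$.*

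*Proof.* Take a CRN with $t=\mathrm K_{\rm thr}(x)$ reactions that decides the threshold $x$. It distinguishes inputs $2$ and $x$, so $t\ge1$. After discarding unused species, we have $d\le6t+2$, and we take $n=\max(d,4)$. Define $D$ and $n'$ as in the previous proof.

Theorem 13 gives $x\le2^{2^{O(t)}}$. By (D1) and Theorem 12, with $\max(n',x)$ in place of $n$, input $x$ reaches $D$ in $2^{2^{O(t)}}$ steps. Fix an absolute constant $\kappa$ such that $M=2^{2^{\kappa t}}$ bounds both quantities.

Consider the program that tries $k=2,3,\dots$ and prints the first input from which $D$ is reachable in at most $M$ steps. By (D2) and the choice of $M$, it prints $x$.

To test an input $k\le M$, the program enumerates the configurations $\mathbf c$ of norm at most $4M$ and asks two questions:

1. Is $\mathbf c$ reachable from input $k$ in at most $M$ steps?
2. Can $\mathbf c$ reach a configuration containing a no-voter?

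By Lemma 3, the second question involves only executions of length at most $n^{10^d}$. Each question can thus be answered nondeterministically by storing one configuration and a step counter, in $2^{O(t)}$ bits. By Savitch's theorem [19], both can be decided deterministically in space $2^{O(t)}$.

The program consists of fixed code and a description of the CRN, so its length is $O(t\log(t+1))$. Both terms in the definition of $\widetilde{\mathrm{K}}\mathrm{s}(x)$ are then $O(t)$. ∎

### 6.2 Stable generation

It is noted in [16] that a halting generator can be followed by a comparison with the input. Without a halting signal, we run the comparison alongside the generator.

**Lemma 15.** $\mathrm K_{\rm thr}(x)\le3\,\mathrm K_{\rm stable}(x)+3$.

*Proof.* Let $\mathcal C$ stably compute $x$. Introduce new species $L',X,E,V_{\rm yes},V_{\rm no}$, where $L'$ is the new leader and the last two are the only voters. Add the reactions

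$$L'\to L+V_{\rm yes},\qquad V_{\rm yes}+E\to V_{\rm no},\qquad V_{\rm no}+X\to V_{\rm yes}.$$

If a reaction of $\mathcal C$ changes the count of $Y$ by $\delta$, give it extra products: $\delta$ copies of $E$ if $\delta>0$, and $|\delta|$ copies of $X$ if $\delta<0$.

Once $L'$ has reacted, there is exactly one voter, and the old species evolve as in $\mathcal C$. Every configuration reachable from input $k$ satisfies

$$\#X-\#E-\#V_{\rm no}=k-\#Y.$$

From any such configuration, let $L'$ react if it has not yet done so, and drive $\mathcal C$ to an output-stable configuration with $\#Y=x$. After that, no $E$ or $X$ is ever produced.

Now run the two voter reactions until neither applies. If the voter is $V_{\rm yes}$, then $\#E=0$, so $k\ge x$. If it is $V_{\rm no}$, then $\#X=0$, so $k<x$. The vote is correct and can no longer change.

It remains to restore the limit of three products. Replace each modified reaction $\mathbf r\to\mathbf p+\mathbf q$, where $\mathbf q$ denotes the extra products, by

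$$\mathbf r\to W+W',\qquad W\to\mathbf p,\qquad W'\to\mathbf q,$$

with fresh species $W,W'$. The new CRN can imitate every execution of the previous one. Conversely, releasing all pending products maps each of its executions to an execution of the previous CRN and leaves the voter unchanged. So it decides the same threshold. ∎

Lemma 14, Lemma 15, and Theorem 1 now give

$$\widetilde{\mathrm{K}}\mathrm{s}(x)=O(\mathrm K_{\rm thr}(x)),\qquad \mathrm K_{\rm thr}(x)=O(\mathrm K_{\rm stable}(x)),\qquad \mathrm K_{\rm stable}(x)\le\mathrm K_{\rm halt}(x)=O(\widetilde{\mathrm{K}}\mathrm{s}(x)).$$

These bounds prove our main result.

**Theorem 16.** *For all $x\ge3$, each of $\mathrm K_{\rm stable}(x)$, $\mathrm K_{\rm thr}(x)$, and $\mathrm K_{\rm halt}(x)$ is $\Theta(\widetilde{\mathrm{K}}\mathrm{s}(x))$.*

Thus any CRN that stably generates $x$, or only recognizes the threshold $x$, can be replaced by one that generates $x$ and signals completion, using a constant factor more reactions.

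## 7 Open Questions

Our conversion from a stable CRN to a halting one goes through a Turing machine and an exhaustive search. It keeps none of the structure of the original network and may be far slower. Is there a direct conversion with constant overhead in size and modest overhead in expected time?

Theorem 16 assumes a leader. The question raised in [16] about generating $x$ from a uniform population of unknown size remains open. In particular, we do not know whether $O(\widetilde{\mathrm{K}}\mathrm{s}(x))$ reactions suffice there.

Finally, Theorem 13 determines, up to the constant in the top exponent, the largest threshold that $d$ states can decide. It does not determine the state complexity of each threshold. A protocol may have many more transitions than states, so such a characterization would have to weigh program length differently from $\widetilde{\mathrm{K}}\mathrm{s}$.

## References

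1. D. Angluin, J. Aspnes, Z. Diamadi, M. J. Fischer, and R. Peralta. Computation in networks of passively mobile finite-state sensors. *Distributed Computing* 18:235–253, 2006.
2. G. Bankhamer et al. State lower bounds for population protocols. arXiv:2612.31162, 2026.
3. M. Blondin, J. Esparza, and S. Jaax. Large flocks of small birds: On the minimal size of population protocols. *STACS*, 2018.
4. P. Czerner. Breaking through the $\Omega(n)$-space barrier: Population protocols decide double-exponential thresholds. *DISC*, 2024. arXiv:2204.02115.
5. P. Czerner, J. Esparza, and J. Leroux. Lower bounds on the state complexity of population protocols. *Distributed Computing* 36:209–218, 2023.
6. W. Czerwiński and Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. *FOCS*, 2021.
7. F. Eisenbrand, C. Hunkenschröder, and K.-M. Klein. Faster algorithms for integer programs with block structure. *ICALP*, 2018.
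8. V. S. Grinberg and S. V. Sevast'yanov. Value of the Steinitz constant. *Functional Analysis and Its Applications* 14:125–126, 1980.
9. P. Jančar and J. Leroux. On the home-space problem for Petri nets and its Ackermannian complexity. arXiv:2207.02697.
10. S. R. Kosaraju. Decidability of reachability in vector addition systems. *STOC*, 1982.
11. M. Künnemann, F. Mazowiecki, L. Schütze, H. Sinclair-Banks, and K. Węgrzycki. Coverability in VASS revisited: Improving Rackoff's bound to obtain conditional optimality. *ICALP*, 2023. arXiv:2305.01581.
12. J. Leroux. Distance between mutually reachable Petri net configurations. *FSTTCS*, 2019.
13. J. Leroux. The reachability problem for Petri nets is not primitive recursive. *FOCS*, 2021.
14. J. Leroux. State complexity of protocols with leaders. *PODC*, 2022. arXiv:2109.15171.
15. R. J. Lipton. The reachability problem requires exponential space. Technical report, Yale University, 1976.
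16. A. Luchsinger, D. Doty, and D. Soloveichik. Optimal information encoding in chemical reaction networks. *DNA 29*, 2023. arXiv:2307.01939.
17. E. W. Mayr. An algorithm for the general Petri net reachability problem. *STOC*, 1981.
18. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6:223–231, 1978.
19. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *Journal of Computer and System Sciences* 4:177–192, 1970.
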